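\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}[section]
\newtheorem{claim}{Claim}

\title{Exact values and NP-hardness in the Kleitman--West problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Johnson graph $J(n,r)$ joins two $r$-subsets of an $n$-set when they share $r-1$ elements. The Kleitman--West problem is to find the largest number $M_r(n,m)$ of edges spanned by $m$ of its vertices. The exact value was known for $r\le2$, and Zeng recently found the asymptotic value for fixed $r$.

We prove two theorems about the exact problem. First, for every fixed $r$ and all $n$ and $m$, each shifted extremal family is generated by boundedly many of its members. Moreover, $M_r(n,m)$ and the list of all shifted extremal families can be computed in time polynomial in $\log n$. Second, computing $M_r(n,m)$ is NP-hard when $r$ is allowed to vary. Hence, unless $\mathrm P=\mathrm{NP}$, the problem has no general answer that can be evaluated in time polynomial in $r$ and $\log n$, as the answers in the Kruskal--Katona and Ahlswede--Katona theorems can. Both proofs decompose an extremal family into simplices of decreasing dimension. The choice of the simplices of one dimension is an integer program, which has boundedly many variables when $r$ is fixed and can express Subset Sum when $r$ grows.
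\end{abstract}

\section{Introduction}\label{sec:intro}

For a family $\mathcal F\subseteq\binom{[n]}r$, let $A(\mathcal F)$ count the unordered pairs of members that have exactly $r-1$ common elements. These pairs are the edges spanned by $\mathcal F$ in the Johnson graph $J(n,r)$. Put
\[
M_r(n,m)=\max\Bigl\{A(\mathcal F):\mathcal F\subseteq\tbinom{[n]}r,\ |\mathcal F|=m\Bigr\},
\]
and call the maximizing families extremal. Since $J(n,r)$ is regular, they are also the families of size $m$ with the smallest edge boundary. The following problem goes back to Ahlswede and Katona~\cite{AK} and was named by Harper~\cite{Harper91}.

\begin{problem}[Kleitman--West]\label{prob}
Find $M_r(n,m)$, and the extremal families, for all $n$, $r$ and $m$.
\end{problem}

Order the $r$-sets by writing $\{a_1<\dots<a_r\}\preceq\{b_1<\dots<b_r\}$ if $a_i\le b_i$ for all $i$. A family is \emph{shifted} if it is closed downwards in this order. It is then determined by its maximal members, which we call its \emph{generators}. Compression turns every extremal family into a shifted extremal family~\cite{Harper91,AC}.

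\subsection{Historical background}

For $r=2$, Ahlswede and Katona~\cite{AK} showed that one of two explicit graphs, the quasi-clique and the quasi-star, is always extremal. All extremal graphs were found by \'Abrego, Fern\'andez-Merchant, Neubauer and Watkins~\cite{AFNW}; see also Kuzmanovski and Radcliffe~\cite{KR}. Kleitman conjectured a recursive construction for general $r$, which Ahlswede and Cai~\cite{AC} refuted for $r=3$. Harper~\cite{Harper91,Harper04} introduced a continuous relaxation. Das, Gan and Sudakov~\cite{DGS} obtained the exact value for fixed $r$, large $n$ and $m=O(n)$. General bounds are due to Bey~\cite{Bey} and to Rashtchian and Raynaud~\cite{RR}.

The closest earlier work is that of Zeng~\cite{Zeng}, who solved the continuous relaxation and determined $M_r(n,m)$ up to a factor $1+o(1)$ for fixed $r$, uniformly in $m$. For dense families the error in that formula is $O(n^r)$, which is the order of the number of vertices of $J(n,r)$. To our knowledge, no method was known that finds $M_3(n,m)$ for all $m$ even in time polynomial in $n$.

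\subsection{Main results}

An exact answer to Problem~\ref{prob} might be a formula, a recursion, or a short list of constructions to be compared. In any of these forms it should allow one to find $M_r(n,m)$ quickly from the digits of $n$ and $m$. Our first theorem gives such an answer for every fixed uniformity, with no exceptional sizes.

\begin{theorem}\label{thm:fixed}
For every $r\ge2$ there is a constant $C_r$ such that the following hold for all $n\ge r$ and $0\le m\le\binom nr$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every shifted extremal family has at most $C_r$ generators.
\item The number $M_r(n,m)$, and the generators of every shifted extremal family, can be computed from $n$ and $m$ in $O((\log n)^{C_r})$ bit operations.
\end{enumerate}
\end{theorem}

By (i), a shifted extremal family is a blow-up of a bounded pattern. The ground set splits into at most $rC_r+1$ intervals, and membership of a set depends only on how many elements it has in each interval. By (ii), there are only polylogarithmically many such families of any given size. The procedure in (ii) is described in Section~\ref{sec:exchange}. It has one parameter depending on $r$, which we obtain by compactness, so we give no explicit bound on $C_r$. We also do not classify the extremal families that are not shifted.

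Our second theorem shows that the restriction to fixed $r$ is necessary.

\begin{theorem}\label{thm:hard}
Given $r$ in unary and $n$, $m$, $T$ in binary, it is NP-hard to decide whether $M_r(n,m)\ge T$.
\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, Kleitman's conjecture cannot be repaired by any rule that is computable in time polynomial in $r$ and $\log n$. The reduction turns a Subset Sum instance with $k$ items into an instance with $r=O(k)$. Under the Exponential Time Hypothesis, Subset Sum cannot be solved in time $2^{o(k)}$ times a polynomial in the input length~\cite{JLL}. That hypothesis therefore also excludes running time $2^{o(r)}(\log n)^{O(1)}$. The theorem makes no assertion about time polynomial in $n$.

We view a shifted family as an ideal in a lattice simplex of dimension $r$. Fixing some coordinates gives simplices of lower dimension, which we call fibres. We first find the equality cases in Zeng's continuous inequality. We then show, for $j=r-1,\dots,1$ in turn, that an extremal family is within $O(n^j)$ members of a union of whole $j$-dimensional fibres. Exchange arguments show that the fibres introduced at each stage lie on boundedly many lines, and that the objective is strictly convex in the lengths of the resulting segments. These lengths are located by the box subdivision of Hayes and Larman~\cite{HL} together with Lenstra's algorithm~\cite{Lenstra}. For Theorem~\ref{thm:hard}, the leading digits of $m$ force the family to have many equally profitable places at which it can grow. The later digits then call for a combination of fibres with a prescribed total size.

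\subsection{Other related problems}

The edge-isoperimetric problem in the cube and the shadow problem are solved by initial segments of explicit orders; see~\cite{Harper04}. Serra and Vena~\cite{SV} study the other extremal families for the shadow problem. For the vertex-isoperimetric problem in $J(n,r)$, Diego, Serra and Vena~\cite{DSV} showed that initial segments of the colexicographic order need not be optimal. Edge-isoperimetric problems are well known to be NP-hard when an arbitrary graph is part of the input. In Theorem~\ref{thm:hard} the graph is specified by two integers, so the result is closer in form to the theorem of Manders and Adleman~\cite{MA} on the equation $ax^2+by=c$.

\medskip

Section~\ref{sec:fibres} introduces fibres and proves stability for dense families. Section~\ref{sec:scales} follows an extremal family through all scales, and Section~\ref{sec:exchange} proves Theorem~\ref{thm:fixed}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard} and uses only the elementary facts at the start of Section~\ref{sec:fibres}.

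\section{Fibres and stability for dense families}\label{sec:fibres}

Put $s=n-r$. Let $P=P_r(s)$ be the set of integer points $y$ with $s\ge y_1\ge\dots\ge y_r\ge0$, ordered coordinatewise, and set $y_0=s$ and $y_{r+1}=0$. We write $\mathbf e_k$ for a unit vector and $\|\cdot\|$ for the maximum norm. The weight of a point is $w(y)=y_1+\dots+y_r$. For $X\subseteq P$ and real $\mu$, put
\[
w(X)=\sum_{y\in X}w(y),\qquad G_\mu(X)=w(X)-\mu|X|.
\]
Identify $\{a_1<\dots<a_r\}$ with $(a_r-r,\dots,a_1-1)$. A shifted family $\mathcal F$ becomes an \emph{ideal} $I$, that is, a subset of $P$ closed downwards, and $A(\mathcal F)=w(I)$; see~\cite{Harper91,AC} or~\cite[Lemma 3.1]{Zeng}. So $M_r(n,m)$ is the largest weight of an ideal with $m$ points. We call the maximizing ideals \emph{optimal}.

A \emph{corner} of an ideal is a minimal point of its complement. Taking complements and applying $y\mapsto(s-y_r,\dots,s-y_1)$ sends optimal ideals to optimal ideals; we refer to this as \emph{duality}. For $x\le y$ in $P$, sorting any integer vector between $x$ and $y$ gives a point of the order interval $[x,y]$. Hence
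\begin{equation}\label{eq:box}
|[x,y]|\ge\frac1{r!}\prod_i(y_i-x_i+1).
\end{equation}

Let $K=\{a+1,\dots,a+j\}\subseteq[r]$. A \emph{fibre} with free coordinates $K$, or a \emph{$j$-fibre} if $K$ is understood, is the set $f$ of points having prescribed coordinates outside $K$. It is a copy of $P_j(L(f))$, where $L(f)=y_a-y_{a+j+1}$ is its \emph{side}. Its least point is its \emph{bottom}. Its size and mean weight are
\[
|f|=\binom{L(f)+j}j,\qquad \omega(f)=\sum_{k\in[r]\setminus K}y_k+\frac j2(y_a+y_{a+j+1}).
\]
We label a fibre by its fixed coordinates, so that the fibres form the poset $P_{r-j}(s)$. A union of fibres is an ideal exactly when the labels form an ideal. A \emph{step} raises one coordinate of a point or label by one. A step between fibres changes $(\omega,L)$ by
\begin{equation}\label{eq:step}
(1+j/2,\,1),\qquad(1+j/2,\,-1)\qquad\text{or}\qquad(1,\,0).
\end{equation}
Suppose that $f'$ is one step below $f$ and $I$ is an ideal. Comparing points with the same free coordinates gives
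\begin{equation}\label{eq:density}
|I\cap f'|/|f'|\ge|I\cap f|/|f|-j/(L(f)+j).
\end{equation}

The least positive Laplacian eigenvalue of $J(L+j,j)$ is $L+j$. A set $X$ of density $\theta$ in that graph therefore has at least $(L+j)(1-\theta)|X|$ boundary edges (compare~\cite{Bey}). Since the degree is $jL$, every ideal $X$ of a fibre $f$ satisfies
\begin{equation}\label{eq:spectral}
w(X)\le|X|\Bigl(\omega(f)-\frac{L(f)}2\Bigl(1-\frac{|X|}{|f|}\Bigr)\Bigr).
\end{equation}

To state the sharp bound, put $h_j(\theta)=q-q^{1+1/j}$, where $q=\max\{\theta,1-\theta\}$. This function is strictly concave on $[0,1]$, is symmetric about $1/2$, vanishes at the endpoints, and has slope $1/j$ at $0$. For a $j$-fibre $f$ and $0\le v\le|f|$, define
\[
W_f(v)=\omega(f)v-\tfrac12jL(f)\,|f|\,h_j(v/|f|).
\]
Then $W_f$ is convex, and its slopes lie within $L(f)/2$ of $\omega(f)$. We use the following three results.

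\begin{proposition}[Zeng {\cite[Lemmas 3.6, 3.5 and 2.1]{Zeng}}]\label{prop:zeng}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The largest weight of a $v$-point ideal of a $j$-fibre $f$ is $W_f(v)+O_j((L(f)+j)^j)$.
\item If $D\subseteq[0,1]^j$ has volume $\theta$, is closed downwards and is invariant under coordinate permutations, then $2\int_Dx_j\,dx\le\theta-h_j(\theta)$.
\item Let $h$ be continuous and concave on $[0,1]$, symmetric about $1/2$ and zero at $0$. Suppose that $h(x)/\sqrt{x(1-x)}$ is nondecreasing on $(0,1/2]$. Let $X,X'$ be independent and identically distributed in $[0,1]$, with mean $\theta\le1/2$. Put $q=1-\theta$, $\gamma=\frac12\mathbb E|X-X'|$, $t=(q-\gamma)/q$ and $\alpha=(\theta q-\gamma)/(q-\gamma)$. Then $\mathbb Eh(X)\ge t\,h(\alpha)$.
\end{enumerate}
\end{proposition}

We need the equality cases of (ii), and obtain them by perturbing $h$ in (iii).

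\begin{lemma}\label{lem:stable}
Fix $j\ge2$ and let $L\to\infty$. Suppose that ideals of $P_j(L)$ have densities tending to $\theta$ and weights within $o(L^{j+1})$ of the maximum for their sizes. Then, along a subsequence, they differ in $o(L^j)$ points from
\[
\{y_1\le\theta^{1/j}L\}\ \text{ with }\theta\ge\tfrac12,\qquad\text{or from}\qquad\{y_j\le(1-(1-\theta)^{1/j})L\}\ \text{ with }\theta\le\tfrac12.
\]
\end{lemma}

\begin{proof}
The cases $\theta\in\{0,1\}$ are trivial, so by duality assume that $0<\theta\le1/2$. Rescale the ideals by $1/L$ and symmetrize them. By Helly's selection theorem, a subsequence converges in measure to a set $D$ attaining equality in Proposition~\ref{prop:zeng}(ii). Let $X$ be the volume of the slice of $D$ at a uniformly random value of $x_j$. As in~\cite{Zeng}, monotonicity of the slices gives $2\int_Dx_j=\mathbb E\min(X,X')=\theta-\gamma$, while (ii) applied to the slices gives $2\int_Dx_j\le\theta-\mathbb Eh_{j-1}(X)$. Thus $\gamma=h_j(\theta)$ and $\mathbb Eh_{j-1}(X)\le\gamma$. In the notation of (iii), it follows that $t=q^{1/j}$, that $\alpha=1-q^{1-1/j}\in(0,1/2)$, and that $t\,h_{j-1}(\alpha)=\gamma$. So (iii) is an equality for $h=h_{j-1}$.

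Let $\varphi$ be smooth, symmetric about $1/2$ and compactly supported in $(0,1)$. On $(0,1/2)$, the second derivative of $h$ is at most a negative constant, and $h(x)/(x(1-x))=(1-(1-x)^{1/(j-1)})/x$ is nondecreasing and at least $1/(j-1)$. Hence the derivative of $h/\sqrt{x(1-x)}$ is at least a positive constant times $1-2x$. The derivative of $\varphi/\sqrt{x(1-x)}$ is $O(1-2x)$ by symmetry. Therefore (iii) applies to $h\pm\varepsilon\varphi$ for small $\varepsilon$, and gives $\mathbb E\varphi(X)=t\varphi(\alpha)$. Consequently $X\in\{0,\alpha,1-\alpha,1\}$ almost surely, and the probabilities $t_1,t_2$ of $\alpha,1-\alpha$ have sum $t$. Now
\[
t^2\alpha(1-\alpha)=\theta q-\gamma=\mathbb E\bigl[\min(X,X')(1-\max(X,X'))\bigr]=(t_1^2+t_2^2)\alpha(1-\alpha)+2t_1t_2\alpha^2,
\]
so $t_1t_2=0$.

If $t_2=0$, then $\mathbb P(X=1)=\theta-t\alpha=1-t$. Up to a null set, $D$ then contains $\{\min_ix_i<1-t\}$, which has volume $\theta$. If $t_1=0$, then $\theta\ge t(1-\alpha)=q$, so $\theta=1/2$ and $\mathbb P(X=0)=1-t$. Up to a null set, $D$ then lies in $[0,t]^j$, which again has volume $\theta$.
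\end{proof}

\section{The successive scales of an extremal family}\label{sec:scales}

In this section and the next, $r$ is fixed and $I\subseteq P_r(s)$ runs through a sequence of optimal ideals with $s\to\infty$. Put $m=|I|$. We pass to subsequences without comment, and implied constants may depend on the subsequence.

A \emph{scheme} down to level $j$ consists of intervals $[r]=K_r\supset\dots\supset K_j$ with $|K_d|=d$, and constants $p_k$ for $k\notin K_j$ that are nonincreasing in $k$, with $p_0=1$ and $p_{r+1}=0$. A $d$-fibre now has free coordinates $K_d$. Let $k_d$ be the element of $K_d\setminus K_{d-1}$. Stage $d$ is \emph{left} or \emph{right} according as $k_d$ is the first or last element of $K_d$. For $K_d=\{a+1,\dots,a+d\}$, put
\[
L_d=(p_a-p_{a+d+1})s,\qquad b_d=\Bigl(\sum_{k\in[r]\setminus K_d}p_k+dp_{a+d+1}\Bigr)s.
\]
We require that $2^{-1/d}L_d\le L_{d-1}\le L_d$ for $d>j$. A $d$-fibre is \emph{near} if its fixed coordinates satisfy $y_k=p_ks+o(s)$. For a collection of fibres this is meant uniformly. A near $d$-fibre has side $L_d+o(s)$ and bottom weight $b_d+o(s)$.

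The difference $b_{d-1}-b_d$ equals $L_{d-1}$ at a left stage and $d(L_d-L_{d-1})$ at a right stage. Since $2^{1/d}\le1+1/d$, it is at least $d(L_d-L_{d-1})$ in both cases. Hence
\begin{equation}\label{eq:bottoms}
b_j-b_e\ge(j+1)(L_e-L_j)\ge0\qquad(e\ge j).
\end{equation}
Moreover, $b_{d-1}=b_d$ only if stage $d$ is right and $L_{d-1}=L_d$. We call such a stage \emph{idle}.

Let $C$ be an ideal that is a union of $j$-fibres. We call $C$ \emph{tame} if, for each $d>j$, the $(d-1)$-fibres containing a point $y\in C$ with $y+\mathbf e_{k_d}\in P\setminus C$ are near. This notion is self-dual. If $C$ is tame, then
\begin{equation}\label{eq:corner}
\text{every corner of $C$ is the bottom of a near $d$-fibre for some $d\ge j$.}
\end{equation}
To see this, take the largest $d$ such that the corner is the bottom of its $d$-fibre. If $d<r$, then coordinate $k_{d+1}$ of the corner can be lowered, and tameness applies.

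A \emph{$j$-frame} is a pair $(C,f)$ in which $C$ is tame, $f$ is a near $j$-fibre that is minimal outside $C$, and $|C|\le m\le|C|+|f|$. Suppose that an ideal $C'$ is obtained from such a $C$ by adding and deleting near $j$-fibres. Then $C'$ is tame. There is a chain of ideals from $C\cap C'$ through $C'$ to $C\cup f\cup C'$ that adds one near fibre at a time, and some link of this chain is a $j$-frame. So $C'$ can be turned into a $j$-frame by changing $O(1+|m-|C'||/s^j)$ near fibres.

The next lemma improves an approximation to $I$ by a factor of $s$.

\begin{lemma}\label{lem:refine}
Let $1\le j<r$, put $N=L_j^j/j!$, and let $(C,f_0)$ be a $j$-frame with $|I\triangle C|=o(s^{j+1})$. There is an ideal $C'$, obtained from $C$ by changing $o(s)$ near $j$-fibres, for which one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|I\triangle C'|=o(s^j)$.
\item All but $o(s^j)$ points of $I\triangle C'$ lie in a set $Y$ contained in $I\setminus C'$ or in $C'\setminus I$, and $|Y|/N$ has a limit in $(0,1)$. If $j\ge2$, then $Y$ lies in one near $j$-fibre $f$, and $w(I\cap f)=W_f(|I\cap f|)+o(s^{j+1})$.
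\end{enumerate}
\end{lemma}

\begin{proof}
Write $L=L_j$, $h=h_j$, $U=jLN/2$ and $\pi_k=\lfloor p_ks\rfloor$. Put $\lambda_e=b_e+jL_e/2$ for $e\ge j$, and $\lambda=\lambda_j$. Choose $\eta\to0$ so slowly that $\eta s\to\infty$, that $|I\triangle C|\le\eta s^{j+1}$, and that $\eta s$ bounds the errors $|y_k-\pi_k|$ in the tameness of $C$. Define the \emph{deviation} of a $d$-fibre to be $\max_{e>d}|y_{k_e}-\pi_{k_e}|/(r+1-e)$, and to be $0$ if $d=r$.

We first define $C'$. Let $K_j=\{a+1,\dots,a+j\}$. For a $j$-fibre $g$ of deviation at most $L/(4r)$, let $\hat g$ be the point of $g$ whose free coordinates all equal $\lfloor(\pi_a+\pi_{a+j+1})/2\rfloor$. The points above $\hat g$ and the points below $\hat g$ each form a proportion of $g$ bounded away from zero. Call $g$ \emph{flipped} if $\hat g\in I\triangle C$. One of these two sets then lies in $I\triangle C$, so there are $O(\eta s)$ flipped fibres. Hence there is an integer $\tau$ between $\eta^{1/(3r)}s$ and $2\eta^{1/(3r)}s$ such that no flipped fibre has deviation in $(\tau,\tau+1]$. Obtain $C'$ from $C$ by reversing the membership of each flipped fibre of deviation at most $\tau$.

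Consider two $j$-fibres that differ by a step. If one has deviation at most $\tau$, then each lies in $C'$ exactly when its marked point lies in $I$. Otherwise $C'$ agrees with $C$ on both. Thus $C'$ is an ideal.

We next partition $I\setminus C'$ into \emph{pieces}; the set $C'\setminus I$ is partitioned dually. Given $y\in I\setminus C'$, let $d\ge j$ be least such that the $d$-fibre $F$ of $y$ has deviation at most $\tau$. If $d=j$, the piece of $y$ is $I\cap F$, and we say that it has \emph{type~0}. It omits $\hat F$, so its density in $F$ is bounded away from~$1$.

Suppose that $d>j$. Put $k=k_d$ and $\tau'=(r+1-d)\tau$. Then $y\notin C$ and $|y_k-\pi_k|>\tau'$. If $y_k<\pi_k-\tau'$ (\emph{type~1}), let $z$ be the bottom of $F$. If $y_k>\pi_k+\tau'$ (\emph{type~2}), let $z$ be the least point of $F$ with $z_k\ge\pi_k+\tau'-\tau/2$. By tameness no step in $[z,y]$ leaves $C$, so $[z,y]\subseteq I\setminus C$. By~\eqref{eq:box} and the size of $\tau$, at most $j$ entries of $y-z$ exceed $\tau/3$.

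In type~1, stage $d$ is not idle, since otherwise $y_k\ge y_{k+1}\ge\pi_k-\tau'$. In type~2, stage $d$ is left. Otherwise we would have $y_{k+1}\le\pi_k+\tau'-\tau$, and all $d$ free entries of $y-z$ would exceed $\tau/3$. In both types, therefore, the $(j+1)$st free coordinate of $y$ in $F$ is within $\tau$ of its least possible value. Let $F'$ be the fibre through $y$ whose free coordinates are the first $j$ elements of $K_d$. It has side $L_d+o(s)$ and bottom weight $b_d+o(s)$. The piece of $y$ consists of the points of $(I\setminus C')\cap F'$ that satisfy the same inequality in $y_k$. A piece of type~1 is an ideal of $F'$. A piece of type~2 becomes an ideal of $F'$ when we add the simplex $F'\cap\{y_k\le\pi_k+\tau'\}$, whose side is $L_{d-1}+o(s)$.

Define the \emph{cost} of a piece $Y$ to be $-G_\lambda(Y)/U$ if $Y\subseteq I$, and $G_\lambda(Y)/U$ otherwise. Let $H$ be the extension of $h$ with period $1$.

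\begin{claim}\label{clm:cost}
Let $Y$ run through a sequence of pieces with $|Y|/N\to v$. If $v=0$, the cost is at least $(1/j-o(1))|Y|/N$. If $v>0$, its lower limit is at least $H(v)$. Equality requires that $v<1$, and that $j=1$ or $Y$ has type~$0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:cost}]
By duality assume that $Y\subseteq I$. Put $e=d$ in types 0 and 1, and $e=d-1$ in type~2. Let $x=L_e/L\ge1$. By~\eqref{eq:bottoms}, the constant $\kappa=2(\lambda-\lambda_e)/(jL)$ is at least $x-1$, and is larger if $b_e<b_j$. In particular, $\kappa>x-1$ in type~1.

Suppose that $v=0$. It suffices to show that $Y$ has mean weight at most $\lambda_e-L_e/2+o(s)$. In types 0 and 1 this follows from~\eqref{eq:spectral}. In type~2, identify $F'$ with $P_j(L(F'))$, so that $Y$ lies in $\{y_1>\ell\}$ with $\ell=L_e+o(s)\ge L(F')/2$. The slice $Y_i=Y\cap\{y_1=i\}$ is an ideal of $P_{j-1}(i)$. Halving the other coordinates and rounding down maps $Y_i$ at most $2^j$-to-one into each lower slice of $Y$. Hence $(i-\ell)|Y_i|\le2^j|Y|=o(s^j)$. Each nonempty slice therefore has $i-\ell=o(s)$ or has density $o(1)$, uniformly. In the first case its mean weight is at most $b_d+(j+1)L_e/2+o(s)$. In the second, by~\eqref{eq:spectral}, it is at most $b_d+jL_d/2+o(s)$. These bounds suffice, because $jL_d\le(j+1)L_e$ and $\lambda_e=b_d+(j+2)L_e/2$.

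Now suppose that $v>0$, and put $v'=v/x^j$. In types 0 and 1, Proposition~\ref{prop:zeng}(i) shows that the lower limit of the cost is at least
\begin{equation}\label{eq:cost}
\kappa v+x^{j+1}h(v').
\end{equation}
In type~2 the added simplex has limiting density at least $2^{-j/d}>1/2$ in $F'$, so $v'<1$. Apply Proposition~\ref{prop:zeng}(i) to its union with $Y$ and subtract its weight. This gives~\eqref{eq:cost} with $h(v')$ replaced by $1+(1+2/j)v'-(1+v')^{1+1/j}$. Concavity of $z^{1/j}$ implies
\[
(1+v')^{1+1/j}-(1-v')^{1+1/j}\le2(1+1/j)v',
\]
strictly if $j\ge2$. So the replacement is at least $(1-v')-(1-v')^{1+1/j}\ge h(v')$, and exceeds $h(v')$ if $j\ge2$.

It remains to compare~\eqref{eq:cost} with $H(v)$. If $v\le1$, then $x^jh(v/x^j)\ge h(v)$ by concavity. If $1<v\le x^j$, then $H(v)\le(v-1)/j\le v(1-x^{-j})/j\le(x-1)v$. Thus~\eqref{eq:cost} is at least $H(v)$, and equality forces $b_e=b_j$ and $x=1$. The assertion about equality follows.
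\end{proof}

Let $v_1\ge v_2\ge\cdots$ be the sizes of the pieces divided by $N$, and put $t=(m-|C'|)/N=\sum\pm v_i$. Turn $C'$ into a $j$-frame and fill the last fibre optimally to reach $m$ points. Every near fibre $g$ has $|g|=(1+o(1))N$ and $G_\lambda(g)=o(U)$. Since $I$ is optimal, Proposition~\ref{prop:zeng}(i) shows that the total cost satisfies
\[
\bigl(G_\lambda(C')-G_\lambda(I)\bigr)/U\le H(t)+o(1+|t|).
\]
By Claim~\ref{clm:cost}, the cost of the $i$th piece is at least a positive constant times $v_i$. Hence $\sum v_i=O(1)$. Pass to limits of $t$, of each $v_i$ and of $\sum v_i$, keeping the same letters. Let $\rho\ge0$ be the limit of the sum minus the sum of the limits. The claim gives
\[
\sum_iH(v_i)+\rho/j\le H(t),\qquad\text{where } t=\sum_i\pm v_i+t'\text{ and }|t'|\le\rho.
\]
The function $H$ is an increasing, strictly concave function of the distance to the nearest integer. So $H(z+z')\le H(z)+H(z')$, strictly unless $z$ or $z'$ is an integer, and $H(z)<|z|/j$ for $z\ne0$. It follows that $\rho=0$, that equality holds in the claim whenever $v_i>0$, and then that $v_2=0$. If $v_1=0$ we have (i), and otherwise we have (ii).
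\end{proof}

Applying the lemma at every level gives the following description.

\begin{proposition}\label{prop:cascade}
There are a scheme down to level $1$ and $j$-frames $(B_j,f_j)$ for $1\le j\le r$, with $(B_r,f_r)=(\varnothing,P)$, that have the following properties. Here $\theta_j=\lim(m-|B_j|)/|f_j|$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The ideal $I$ is obtained by adding to $B_1$, or deleting from $B_1\cup f_1$, a possibly empty interval of $P$ that is a chain.
\item Let $j\ge2$. If $0<\theta_j<1$, then $B_j\subseteq B_{j-1}$ and $B_{j-1}\cup f_{j-1}\subseteq B_j\cup f_j$. If $\theta_j=0$, then $B_{j-1}$ is obtained from $B_j$ by adding $o(s)$ near $(j-1)$-fibres. Dually, if $\theta_j=1$, then $B_{j-1}\cup f_{j-1}$ is obtained from $B_j\cup f_j$ by deleting $o(s)$ near $(j-1)$-fibres.
\item For every $j$ we have $w(I)\le w(B_j)+W_{f_j}(m-|B_j|)+O(s^j)$.
\end{enumerate}
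\end{proposition}

\begin{proof}
Suppose that $j\ge2$ and that we have a $j$-frame for which $|(I\triangle B_j)\setminus f_j|=o(s^j)$ and the weight of $I\cap f_j$ is within $o(s^{j+1})$ of the maximum. This holds for $j=r$. By Lemma~\ref{lem:stable}, the set $I\cap f_j$ is given, up to $o(s^j)$ points, by an upper bound on its first or last free coordinate. Take this coordinate as $k_j$ and the limiting bound as $p_{k_j}s$. Then $L_{j-1}=\max\{\theta_j,1-\theta_j\}^{1/j}L_j$, so the scheme extends to level $j-1$. The $(j-1)$-fibres in $f_j$ form a chain. Adding a suitable initial segment of this chain to $B_j$ gives a $(j-1)$-frame $(C,f_0)$ with $|I\triangle C|=o(s^j)$. Lemma~\ref{lem:refine} now supplies $C'$.

Suppose that $j-1\ge2$. In case (i) of the lemma, one fibre turns $C'$ into a frame $(C',f)$ or $(C'\setminus f,f)$. In case (ii), inequality~\eqref{eq:density} shows that the fibres one step below $f$ lie in $C'$ and that those one step above do not. So $(C'\setminus f,f)$ is a frame. In both cases the induction continues.

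At level $1$ we may assume, by duality, that $|C'\setminus I|=o(s)$ and $|I\setminus C'|\le(v+o(1))L_1$ for some $v<1$. By~\eqref{eq:bottoms} and~\eqref{eq:corner}, the corners of $C'$ have weight at most $b_1+o(s)$. Dually, the maximal points of $C'$ have weight at least $b_1+L_1-o(s)$. Hence all points of $I\setminus C'$ have weight at most $b_1+vL_1+o(s)$, and all points of $C'\setminus I$ have weight at least $b_1+L_1-o(s)$. If both sets were nonempty, we could improve $I$ by exchanging a maximal point of the first for a minimal point of the second. So, again by duality, assume that $C'\subseteq I$.

Put $V=|I\setminus C'|$. If $V=0$, choose the frame as in case (i) above. Otherwise let $g$ be a heaviest minimal point of $I\setminus C'$. In order of weight, the $l$th point of $I\setminus C'$ has weight at most $w(g)+l-1$. Some near $1$-fibre is minimal outside $C'$, and comparison with its first $V$ points gives $w(g)\ge b_1-o(s)$. Thus $b_d=b_1$ for the $d$ that~\eqref{eq:corner} assigns to $g$. The stages $d,\dots,2$ are idle, and so the $1$-fibre $f_1$ of $g$ is near. Comparison with the first $V$ points of $f_1$ now shows that all the bounds $w(g)+l-1$ are attained. The heaviest point is then $V-1$ steps above a minimal one, so $I\setminus C'$ is an interval and a chain. With $B_1=C'$, this proves (i), and also (iii) for $j=1$. Note that $|I\triangle B_j|=O(s^j)$ for all $j$.

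To prove (ii), recall that $B_{j-1}$ and $B_{j-1}\cup f_{j-1}$ differ from $C$ in $o(s)$ near $(j-1)$-fibres. A near $(j-1)$-fibre lies in a near $j$-fibre $F$, and a proportion $\theta_j+o(1)$ of $F$ lies in lower $(j-1)$-fibres. If $F\subseteq B_j$, deleting it forces the deletion of $(1-\theta_j+o(1))|F|$ points, which is possible only if $\theta_j=1$. If $F$ is outside $B_j\cup f_j$, adding it is likewise possible only if $\theta_j=0$. Finally, if $\theta_j=0$, then $C\setminus B_j$ consists of $o(s)$ near fibres, and the dual statement holds if $\theta_j=1$. This proves (ii).

For (iii) with $j\ge2$, we have $w(I)=w(B_{j-1})+O(s^j)$ and $m=|B_{j-1}|+O(s^{j-1})$. If $0<\theta_j<1$, then (iii) follows from (ii) and Proposition~\ref{prop:zeng}(i). If $\theta_j=0$, we choose $f_j$ again as follows.

Let $S$ be the set of $(j-1)$-fibres in $B_{j-1}\setminus B_j$; we may assume that it is nonempty. Let $g_1,g_2,\dots$ be its minimal members. Put $c\in S$ in $S_i$ if $i$ is the largest index with $g_i\le c$, so that $[g_i,c]\subseteq S_i$. The $j$-fibre $F_i$ containing $g_i$ is near and is minimal outside $B_j$. It is a chain of $(j-1)$-fibres $g_i=g_{i,0},g_{i,1},\dots$. Since stage $j$ is idle, each step of this chain raises $\omega$ and lowers the side by as much as~\eqref{eq:step} allows. Let $\Phi_i$ be the convex piecewise linear function with $\Phi_i(0)=0$ whose successive pieces have lengths $|g_{i,l}|$ and slopes $\omega(g_{i,l})$.

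List $S_i$ in order of increasing $\omega$. A member $c$ that is $l$ steps above $g_i$ has $\omega(c)\le\omega(g_{i,l})$, and is preceded by fibres of total size at least $|g_{i,0}|+\dots+|g_{i,l-1}|$. Hence $S_i$ has weight at most $\Phi_i(V_i)$, where $V_i$ is its total size. Put $V=\sum V_i=o(s^j)$. By convexity,
\[
w(B_{j-1})-w(B_j)\le\sum_i\frac{V_i}V\Phi_i(V)\le\max_i\Phi_i(V)\le\max_iW_{F_i}(V)+O(s^j),
\]
where the last step uses Proposition~\ref{prop:zeng}(i). Take the maximizing $F_i$ as $f_j$. The case $\theta_j=1$ is dual. These new choices change at most two near fibres, and they preserve $B_j$ when $\theta_j=0$ and $B_j\cup f_j$ when $\theta_j=1$. So the proof of (ii) is unaffected.
\end{proof}

\section{Exchanges and the proof of Theorem~\ref{thm:fixed}}\label{sec:exchange}

When $0<\theta_{j+1}<1$, Proposition~\ref{prop:cascade}(ii) leaves at most two choices for the $j$-frame once $K_j$ is known. By duality it remains to study a level $1\le j<r$ with $\theta_{j+1}=0$. Fix such a level and write
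\[
D=B_{j+1},\quad(B,f)=(B_j,f_j),\quad V=m-|B|,\quad L=L_j,\quad N=L^j/j!.
\]
Let $S$ be the set of $j$-fibres in $B\setminus D$, which we identify with their labels. Put $\lambda=b_j+jL/2$ and $\mu_\pm=\lambda\pm(\frac12+\frac1{4j})L$. Suppose that a step between near fibres changes the mean weight by $\delta_1$ and the side by $\delta_2$. It then changes $G_\mu$ by $N(\delta_1+j\delta_2(\lambda-\mu)/L+o(1))$. So~\eqref{eq:step} shows that, for $\mu_-\le\mu\le\mu_+$,
\begin{equation}\label{eq:gain}
\text{each step between near fibres raises $G_\mu$ by between $N/2$ and $(j+2)N$.}
\end{equation}

\begin{lemma}\label{lem:exchange}
Let an ideal $B'$ be obtained from $B$ by changing near $j$-fibres, and let $f'$ be a near $j$-fibre that is minimal outside $B'$. Put $Z_0=N(1+\|f-f'\|)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $G_\lambda(B')-G_\lambda(B)\le(\mu_+-\lambda)\bigl||B'|-|B|\bigr|+O(Z_0)$. Equivalently, $G_\mu(B')-G_\mu(B)\le O(Z_0)$ for some $\mu\in\{\mu_-,\mu_+\}$.
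\item There is $\mu\in[\mu_-,\mu_+]$, independent of $B'$ and $f'$, such that $G_\mu(B')-G_\mu(B)\le O(Z_0)$ whenever $0\le m-|B'|\le|f|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a chain of ideals from $B\cap B'$ through $B'$ and $B'\cup f'$ to $B\cup f\cup B'\cup f'$ that adds one near fibre at a time. For each link $J\subset J\cup g$, put $\Phi(|J|+v)=w(J)+W_g(v)$ for $0\le v\le|g|$. Then $\Phi$ is continuous, its slopes lie in $[\mu_-,\mu_+]$, and its domain contains $m$. By Propositions~\ref{prop:zeng}(i) and~\ref{prop:cascade}(iii),
\[
\Phi(m)\le w(I)+O(N)\le w(B)+W_f(V)+O(N).
\]
For $0\le v\le|f|$, put $v'=v|f'|/|f|$. Then $v'-v=O(Z_0/s)$ and $W_{f'}(v')-W_f(v)=O(Z_0)$. Comparing $\Phi(m)$ with $\Phi(|B'|+v')$ gives
\[
\Phi(m)\ge w(B')+W_f(v)+\min_{\mu\in\{\mu_-,\mu_+\}}\mu\,(m-|B'|-v)-O(Z_0).
\]
For (i), take $v=V$. For (ii), take $v=m-|B'|$ and let $\mu$ be a one-sided derivative of the convex function $W_f$ at $V$.
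\end{proof}

Say that an ideal has \emph{complexity} at most $c$ if $\{0,\dots,s\}$ splits into at most $c$ intervals, called \emph{blocks}, such that membership of a point depends only on the block containing each coordinate. This notion is self-dual. The coordinates of corners are least elements of blocks, and the coordinates of maximal points are greatest elements of blocks. So bounded complexity implies that there are boundedly many of each. Call the minimal $j$-fibres outside $D$ \emph{seeds}. Their bottoms are the corners of $D$.

\begin{lemma}\label{lem:lines}
Suppose that $D$ has bounded complexity. There is $T=O(1)$ such that, for every $c\in S$ and every seed $g\le c$, at most one entry of $c-g$ exceeds $T$. Consequently $B$ has bounded complexity.
\end{lemma}

\begin{proof}
The first assertion puts $S$ in boundedly many lines parallel to the axes. Each line meets $S$ in a segment, so the second assertion follows.

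For the first, we may assume that $r-j\ge2$ and $S\ne\varnothing$. Let $T$ be the maximum, over all such $c$ and $g$, of the second largest entry of $c-g$. Suppose that $T\to\infty$, and fix a seed $g$ attaining $T$. For $1\le t\le T$, let $X_t$ consist of those $c\in S$ with $c\ge g$ for which two entries of $c-g$ are at least $t$. This set is closed upwards in $S$. Put $R_t=\max_{c\in X_t}\|c-g\|$, so that $R_t\ge T$, and let $A_0=16(j+2)r$.

We claim that $|X_t|\le A_0R_t$. The $(j+1)$-fibre containing $g$ is near and minimal outside $D$. It is a chain of $j$-fibres, none of which is in $X_t$. Suppose that its first $\beta$ members lie in $S$. Form $B'$ by deleting $X_t$ and adding the next $|X_t|$ members of this chain. Keep $f'=f$ if $f$ is still minimal outside $B'$, and otherwise let $f'$ be the following member of the chain. In the latter case $f$ was added or is one step above a member of $X_t$, so $\|f-f'\|=O(\beta+|X_t|+R_t)$. If $|X_t|>A_0R_t$, then~\eqref{eq:gain} shows that both $G_{\mu_-}$ and $G_{\mu_+}$ increase by at least
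\[
N|X_t|\Bigl(\frac\beta2+\frac{|X_t|-1}4-(j+2)rR_t\Bigr)\ge\frac N8|X_t|(\beta+|X_t|).
\]
Since $|X_t|\to\infty$, this contradicts Lemma~\ref{lem:exchange}(i) and proves the claim.

Put $A_1=2A_0^2r!$. For $A_1<t\le T/2$, take $c\in X_t$ attaining $R_t$, and let $c'$ have entries $\min\{c_k,g_k+t-A_1\}$. Then $[c',c]\subseteq X_{t-A_1}$, and by~\eqref{eq:box} this interval has at least $A_1R_t/(2\,r!)$ members. The claim therefore gives $R_{t-A_1}\ge A_0R_t$. Thus, for any fixed $i_0$, there are maximal members $c^1,\dots,c^{i_0}$ of $S$ above $g$ whose distances $\rho_i=\|c^i-g\|$ satisfy $\rho_1\ge A_0T$ and $\rho_{i+1}\ge A_0\rho_i$.

Let $k=k(i)$ be the coordinate in which $\rho_i$ is attained. Discard $i$ if $\|c^i-f\|\le T$, or if $c^i_k$ is within $T$ of $s$ or of a coordinate of a seed. The $\rho_i$ differ pairwise by more than $2T$, so the number discarded is bounded independently of $i_0$. Choose $i_0$ so that two indices $i'<i$ remain, and write $c=c^i$ and $k=k(i)$.

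The other entries of $c-g$ are at most $T$, so $c+\mathbf e_k$ is a label, and it lies outside $B$. Let $c''\le c+\mathbf e_k$ be minimal outside $B$; then $c''_k=c_k+1$. Take a seed $g'\le c''$. Since $i$ was not discarded, $g'_k<c_k-T$. Hence $g'\le c$, and by the definition of $T$ the other entries of $c-g'$ are at most $T$. Therefore $\|c''-c\|\le T$.

Now replace $c^{i'}$ by $c''$. We have $c''\ne f$, and $c^{i'}$ is not one step below $c''$ or $f$. So the result is an ideal, and $f$ is still minimal outside it. By~\eqref{eq:gain}, both $G_{\mu_-}$ and $G_{\mu_+}$ increase by at least $N(\rho_i/2-(j+2)r(T+\rho_{i'}))\ge N\rho_i/4$. This contradicts Lemma~\ref{lem:exchange}(i).
\end{proof}

Adding or deleting one fibre preserves bounded complexity. By Proposition~\ref{prop:cascade}(ii), Lemma~\ref{lem:lines} and downward induction, every $B_j$ therefore has bounded complexity.

It remains to locate the ends of the segments. Fix a large integer $Q\ge T$. Let $Z$ be the set of integers in $[0,s]$ within $Q$ of $0$, of $s$, or of a coordinate of a seed. The maximal intervals of integers in $[0,s]\setminus Z$ are called \emph{gaps}. A \emph{row} is a set of labels in which one coordinate runs through a gap and the others are fixed in $Z$. By Lemma~\ref{lem:lines}, the set $S$ consists of labels with all coordinates in $Z$, together with initial segments of rows. The number of nonempty segments is bounded independently of $Q$. For this reason the constants in the next three paragraphs and in Lemma~\ref{lem:separate} do not depend on $Q$.

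Let $x^*=(x_1^*<x_2^*<\cdots)$ list the values at which the proper nonempty segments end. Take as blocks the singletons of $Z$ and the intervals obtained by cutting the gaps after each $x_i^*$. Membership of a label in $B$ depends only on its blocks, and each coordinate of $f$ is the least element of its block. Moving the cuts to $x$ makes the block lengths affine functions of $x$. Call an integer vector $x$ \emph{admissible} if these lengths are all positive. The same rules then define a union of fibres $B(x)$ and a fibre $f(x)$. Sending each integer to the least element of the corresponding original block preserves order, so $B(x)$ is an ideal and $f(x)$ is minimal outside it. The ideal $B(x)$ differs from $B$ only in the lengths of the segments.

The \emph{pattern} records which labels over $Z$ lie in $S$, the gap of each $x_i$, whether each row is empty, full or ends at $x_i$, and the blocks of the coordinates of $f$. Given $D$ and $Q$, there are boundedly many patterns. Summing the sizes of the fibres along the segments expresses $|B(x)|$ and $|f(x)|$ as polynomials in $x$. When all $x_i$ lie in $[0,s]$, their second derivatives are $O(s^{j-1})$ and their third derivatives are $O(s^{j-2})$.

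Let $E(x)$ be whichever of $m-|B(x)|$ and $|B(x)|+|f(x)|-m$ is smaller at $x^*$. Following the idea of Hayes and Larman~\cite{HL}, define a \emph{cell} by confining each block length between two consecutive powers of $1+1/Q$.

\begin{lemma}\label{lem:separate}
There is a constant $c>0$ such that the following holds for every large fixed $Q$ and all large $s$. If $x$ is an integer point of a cell containing $x^*$, and $\|x-x^*\|>Q$, then
\[
|E(x)-E(x^*)|\ge c\bigl(E(x^*)+Qs^{j-1}\|x-x^*\|^2\bigr).
\]
\end{lemma}

\begin{proof}
Put $\Delta(z)=|B(x^*+z)|-|B|$, and let $\varphi(z)$ be its linear part. Suppose that $x^*\pm z$ are admissible and that $Q<\|z\|=o(s)$. On each segment, pair the fibres added in one direction with those deleted in the other. By~\eqref{eq:gain},
\begin{equation}\label{eq:convex}
G_\mu(B(x^*+z))+G_\mu(B(x^*-z))-2G_\mu(B)\ge N\|z\|^2/2\qquad(\mu_-\le\mu\le\mu_+).
\end{equation}
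Add the inequalities of Lemma~\ref{lem:exchange}(i) for $x^*+z$ and $x^*-z$, and use
\[
|\Delta(z)|+|\Delta(-z)|\le|\Delta(z)+\Delta(-z)|+|\Delta(z)-\Delta(-z)|.
\]
Choosing $\mu=\mu_\pm$ in~\eqref{eq:convex} according to the sign of $\Delta(z)+\Delta(-z)$, we obtain
\[
N\|z\|^2/2\le L|\Delta(z)-\Delta(-z)|+O(N\|z\|).
\]
Since $\Delta(z)-\Delta(-z)=2\varphi(z)+o(s^{j-1}\|z\|^2)$, it follows that $|\varphi(z)|\ge c's^{j-1}\|z\|^2$ for a constant $c'>0$.

Now take $z=x-x^*$. Each block length changes by at most a fraction $1/Q$ of its value at $x^*$, so $x^*\pm(Q-1)z$ are admissible. As $|S|=o(s)$, each $x_i^*$ is within $o(s)$ of the start of its gap, and hence $\|(Q-1)z\|=o(s)$. Applying the last bound to $(Q-1)z$ gives
\[
|\varphi(z)|\ge c'(Q-1)s^{j-1}\|z\|^2.
\]
The numbers $|\Delta(\pm z)|$ and $|E(x)-E(x^*)|$ differ from $|\varphi(z)|$ by $O(s^{j-1}\|z\|^2)$. For large $Q$ they therefore lie between $|\varphi(z)|/2$ and $2|\varphi(z)|$. Finally, one of $|\Delta(\pm z)|$ exceeds $E(x^*)$. Otherwise Lemma~\ref{lem:exchange}(ii) would apply to both $x^*\pm z$ and contradict~\eqref{eq:convex}. So $|\varphi(z)|\ge E(x^*)/2$ as well, and the lemma follows.
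\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
If an interval $[g,c]$ of $P$ is a chain, then the cells of the skew diagram $c/g$ lie in one row or one column. So $c-g$ is a multiple of a unit vector, or $\|c-g\|\le1$. By Proposition~\ref{prop:cascade}(i), there are boundedly many possibilities for $I$ given $m$ and $(B_1,f_1)$, and all have bounded complexity. Thus every sequence of optimal ideals has a subsequence with boundedly many maximal points. This proves (i).

For (ii), we describe a branching procedure with parameter $Q$ that produces a list $\mathcal L_Q$ of ideals. Sets are stored by their blocks, so their sizes and weights are sums of boundedly many explicit terms. Start with $(B_r,f_r)=(\varnothing,P)$. To pass from level $j+1$ to level $j$, try both choices of $K_j$ and all three cases of Proposition~\ref{prop:cascade}(ii). In the case $0<\theta_{j+1}<1$, find the at most two possible frames by binary search. The case $\theta_{j+1}=1$ is dual to the case $\theta_{j+1}=0$, which is treated as follows.

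Try every pattern, every cell, both choices of $E$, and every number $v$ that is $0$ or a power of $1+1/Q$ in $[1,|P|]$. Set $x^0=0$ and $\rho=s$. While $\rho>2Q$, do the following.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $E^0$ be the first-order Taylor polynomial of $E$ at $x^0$.
\item Among the integer points $x$ of the cell with $\|x-x^0\|\le\rho$, find one minimizing $|E^0(x)-v|$. Abandon the branch if there is no such point.
\item Replace $x^0$ by $x$ and $\rho$ by $\rho/2$.
\end{enumerate}
Then pass to the next level with $(B(x),f(x))$ for every admissible $x$ within $2Q$ of $x^0$, discarding the pairs for which $B(x)$ or $B(x)\cup f(x)$ is not an ideal. After level $1$, add or delete the possible chains, and keep the ideals with $m$ points.

Step (2) is an integer linear program in boundedly many variables, so it takes polynomial time by Lenstra's theorem~\cite{Lenstra}. Each loop has $O(\log s)$ iterations, and each of the $r$ levels has polylogarithmically many branches. Hence $\mathcal L_Q$ is computed in time polynomial in $\log n$.

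Consider again a sequence of optimal ideals, and let $Q$ be large and fixed. At a level with $\theta_{j+1}=0$, some branch has the correct pattern, cell and function $E$, and has $|v-E(x^*)|\le E(x^*)/Q$. We check that the inequality $\|x^*-x^0\|\le\rho$ persists on this branch. If it holds, then $x^*$ is a competitor in step (2), and Taylor's theorem gives
\[
|E(x)-E(x^*)|\le2E(x^*)/Q+O(s^{j-1}\rho^2).
\]
For large $Q$, Lemma~\ref{lem:separate} then implies that $\|x-x^*\|\le\max\{Q,\rho/2\}=\rho/2$. So the correct frame reaches the next level. Thus every sequence of optimal ideals with $s\to\infty$ has a subsequence that lies in $\mathcal L_Q$ for some fixed $Q$.

It follows that there is $Q_0=Q_0(r)$ such that, for $s\ge Q_0$, every optimal ideal lies in $\bigcup_{Q\le Q_0}\mathcal L_Q$. Otherwise, choosing one counterexample for each $Q_0$ would give a sequence with no such subsequence. The algorithm outputs the heaviest members of this union, and uses exhaustive search when $s<Q_0$.
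\end{proof}

\section{Subset sums and the proof of Theorem~\ref{thm:hard}}\label{sec:hard}

In this section $r$ varies, and all implied constants are absolute. Subset Sum is NP-hard~\cite{GJ}. After padding with zeros, it asks whether exactly $q/2$ of the nonnegative integers $c_1,\dots,c_q$ have sum $c$, where $q$ is even. Put
\[
r=80q,\quad b=8q\Bigl(1+c+\sum_lc_l\Bigr),\quad\Delta=r!\,b^{q+1},\quad\Theta=(4q+2)\Delta,\quad u=\Theta^{100r},\quad s=u+\Theta.
\]
Define $a_1,\dots,a_{2q}$ and $t$ by
\begin{gather*}
a_{2l-1}=(2l-1)\Delta+r!\,b^l,\qquad a_{2l}=2l\Delta+r!\,(b^l+c_l),\\
t=(q^2+q/2)\Delta+r!\,(c+b+b^2+\dots+b^q).
\end{gather*}
These numbers are multiples of $r!$. They satisfy $i\Delta\le a_i\le(i+\frac14)\Delta$ and $t\le\Theta^2$. Dividing by $r!$ and comparing digits in base $b$, we see that the instance is solvable if and only if
\begin{equation}\label{eq:system}
\sum_iq_i=q\quad\text{and}\quad\sum_iq_ia_i=t\quad\text{for some integers }q_1,\dots,q_{2q}\ge0.
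\end{equation}

We now construct an ideal of $P=P_r(s)$ with one corner for each $a_i$. For $0\le p\le4q$, put $j_p=r-1-2p$, so that $j_p\ge70q$, and put $N_p=\binom{u+j_p}{j_p}$. Define the positive integers
\[
\beta_i=\frac{\Theta-2a_i}{j_{2i-1}+2}\le\frac\Delta{17},\qquad\xi_i=a_i+\beta_i.
\]
Then $\xi_{i+1}-\xi_i-1\ge\Delta/2$. Let $B_0=\{y:y_1<u+\xi_1\}$, and for $1\le p<4q$ let $B_p=B_{p-1}\cup S_p$. Here, with $j=j_p$,
\[
S_p=\begin{cases}
\{y:y_1=u+\xi_i,\ y_{j+2}<\beta_i,\ y_{j+3}=0\},&p=2i-1,\\
\{y:u+\xi_i<y_1<u+\xi_{i+1},\ y_{j+2}=0\},&p=2i.
\end{cases}
\]
The conditions on $y_2,\dots,y_r$ become stronger as $y_1$ increases, so each $B_p$ is an ideal. Its corners are of three kinds, where $i$ ranges over the indices with $2i-1\le p$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the points $g^i=(u+\xi_i,\beta_i,\dots,\beta_i,0,\dots,0)$, with $j_{2i-1}+1$ entries equal to $\beta_i$;
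\item some points with $y_2=1$ and $y_1\in\{u+\xi_i,u+\xi_i+1\}$;
\item the point $(y_1,0,\dots,0)$, where $y_1$ is the least value not occurring in $B_p$.
\end{enumerate}
Every corner has $y_2+\dots+y_r\le\Theta$. The size that encodes the instance is
\[
m=|B_{4q-1}|+qN_{4q}+\lfloor j_{4q}\,tN_{4q}/u\rfloor.
\]

At level $p$ we write $j=j_p$, $N=N_p$ and $\lambda=(j+2)u/2$, and a $d$-fibre has free coordinates $\{2,\dots,d+1\}$. For a $j$-fibre $f$ and $1\le\sigma\le j-1$, put
\[
\psi_\sigma(f)=(1+\sigma)(y_1-u)+(j-\sigma)y_{j+2}+\sum_{k\ge j+2}y_k,\qquad\mu(\sigma)=\lambda+\Bigl(\frac12-\frac\sigma j\Bigr)u.
\]
A step in $y_1$ raises $\psi_\sigma$ by $1+\sigma$, a step in $y_{j+2}$ raises it by $1+j-\sigma$, and any other step raises it by $1$. Call $f$ \emph{close} if $|y_1-u|\le\Theta^4$ and $y_{j+2}\le\Theta^4$. We have $\omega(f)=\lambda+\psi_{j/2}(f)$, so close fibres satisfy $|\omega(f)-\lambda|\le\Theta^5$. Expanding the binomial coefficient shows that they also satisfy
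\begin{equation}\label{eq:expand}
\begin{aligned}
|f|&=N+\frac{jN}u\bigl(L(f)-u+O(\Theta^{11}/u)\bigr),\\
G_{\mu(\sigma)}(f)&=N\bigl(\lambda-\mu(\sigma)+\psi_\sigma(f)+O(\Theta^{11}/u)\bigr).
\end{aligned}
\end{equation}

The next lemma is a quantitative counterpart of Lemma~\ref{lem:refine}.

\begin{lemma}\label{lem:round}
Let $0\le p\le4q$. Put $B=B_{p-1}$ if $p\ge1$, and $B=B_0$ if $p=0$. Suppose that an ideal $I$ satisfies $|I\triangle B|\le\Theta^2N$ and $G_\lambda(I)\ge G_\lambda(B)-\Theta^8N$. Then there is an ideal $B'$, obtained from $B$ by changing at most $3\Theta^2$ close fibres and containing $B$ if $p\ge1$, such that $E=|I\triangle B'|$ satisfies
\[
E\le\frac{\Theta^9N}u\qquad\text{and}\qquad G_{\mu(\sigma)}(I)\le G_{\mu(\sigma)}(B')-\frac{uE}{2r}\quad(1\le\sigma\le j-1).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=1/\Theta$. Call a close fibre \emph{active} if $p=0$ or it lies outside $B$. Let $E_0$ be the number of points of $I\triangle B$ outside the active fibres. We first show that these points contribute at most $-(\frac12-5r\varepsilon)uE_0$ to $G_\lambda(I)-G_\lambda(B)$. By~\eqref{eq:box} and the choice of $u$, no interval contained in $I\triangle B$ has $j+1$ coordinates that each take at least $\varepsilon u$ values.

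Every $y\in B\setminus I$ has $y_1\ge(1-\varepsilon)u$, as we see from the interval between $y$ and $(u-1,\dots,u-1)$. If $p\ge1$, then $B$ is a union of $(j+1)$-fibres, and $B\setminus I$ is closed upwards in each. By the dual of~\eqref{eq:spectral}, its mean weight there is at least $(j+3)y_1/2$. If $p=0$, the fibres are indexed by $y_1$, and the number of points missing from $I$ is nondecreasing in $y_1$. A fibre with $y_1<u-\Theta^4$ therefore misses at most $N/\Theta^2$ points, which is a proportion at most $\varepsilon$. By the dual of~\eqref{eq:spectral}, these have mean weight at least $(j+3-\varepsilon)y_1/2$. In both cases the mean weight is at least $\lambda+(\frac12-5r\varepsilon)u$.

Next let $f$ be a fibre outside $B$ that meets $I$ and is not close, so that $z=y_{j+2}>\Theta^4$. The corners of $B$ have $y_2\le\Theta$. Hence $z\le2\varepsilon u$, as we see from the interval between a corner and a point of $I\cap f$. For each $\Theta\le v\le z$, truncating the coordinates $y_{j+2},\dots,y_r$ at $v$ maps $I\cap f$ injectively into $I\setminus B$, and the images are disjoint. So $I$ has density at most $\varepsilon$ in $f$. Also $\omega(f)\le\lambda+3r\varepsilon u$ and $L(f)\ge(1-2\varepsilon)u$. By~\eqref{eq:spectral}, the mean weight of $I\cap f$ is at most $\lambda-(\frac12-5r\varepsilon)u$, as required.

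For an active fibre $f$, put $V=|I\cap f|$ and $E_f=\min\{V,|f|-V\}$. By~\eqref{eq:spectral},
\begin{equation}\label{eq:active}
G_\lambda(I\cap f)\le(\omega(f)-\lambda)V-\tfrac12L(f)E_f(1-E_f/|f|).
\end{equation}
Thus $f$ contributes at most $\Theta^5|(I\triangle B)\cap f|-uE_f/5$ to $G_\lambda(I)-G_\lambda(B)$. Summing and using the hypotheses shows that $E=E_0+\sum E_f$ is at most $\Theta^9N/u$. In particular, each active fibre has density within $\varepsilon$ of $0$ or $1$.

Let $B'$ contain the active fibres of density near $1$, omit the other active fibres, and agree with $B$ elsewhere. By~\eqref{eq:density} it is an ideal. It differs from $B$ in at most $3\Theta^2$ fibres, and $|I\triangle B'|=E$. By~\eqref{eq:active}, an active fibre contributes at most $(\Theta^5-(1-\varepsilon)L(f)/2)E_f$ to $G_\lambda(I)-G_\lambda(B')$. Therefore $G_\lambda(I)\le G_\lambda(B')-(\frac12-\frac1{2r})uE$. Since $|\mu(\sigma)-\lambda|\le(\frac12-\frac1r)u$, the lemma follows.
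\end{proof}

Each $S_p$ is the unique best choice of fibres for a suitable value of $\sigma$.

\begin{lemma}\label{lem:unique}
Let $1\le p<4q$. Put $\sigma=20q$ if $p$ is odd, and $\sigma=j-1$ if $p$ is even. Let $S$ be a set of $j$-fibres outside $B_{p-1}$ whose union with $B_{p-1}$ is an ideal, and suppose that $S$ has as many fibres as $S_p$. If $S\ne S_p$, then $\sum_{f\in S}\psi_\sigma(f)\le\sum_{f\subseteq S_p}\psi_\sigma(f)-1$.
\end{lemma}

\begin{proof}
The values of $\psi_\sigma$ are integers, so it suffices to prove strict inequality. At the fibre of a corner $y$ we have
\begin{equation}\label{eq:psi-corner}
\psi_\sigma=(1+\sigma)(y_1-u)+(y_2+\dots+y_r)-\sigma y_2\le(1+\sigma)(y_1-u)+\Theta.
\end{equation}

Let $p=2i-1$. The corner of kind (c) has value $(1+\sigma)\xi_i$. Every other corner has value at most $(1+\sigma)(\xi_i-\Delta/2)+\Theta$, which is smaller. List $S$ in order of increasing $\psi_\sigma$. Its $l$th member is at most $l-1$ steps above the fibre of a corner, so its value is at most $(1+\sigma)\xi_i+(l-1)(1+j-\sigma)$. These bounds are attained by $S_p$. Since $j>2\sigma$, equality for the last member forces it to be the last fibre of $S_p$, and then $S=S_p$.

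Let $p=2i$, and let $\alpha\ge\Delta/2$ be the number of fibres. Suppose that $\alpha'$ members of $S$ have $y_1\le u+\xi_i$. The $l$th of these has value at most $j\xi_i+\Theta+2(l-1)$, by~\eqref{eq:psi-corner} and because a step raises $\psi_\sigma-j(y_1-u)$ by at most $2$. The other members lie above the corner of kind (c), and the $l$th of them has value at most $j(\xi_i+l)$. The total is therefore at most
\[
j\alpha\xi_i+j\binom{\alpha-\alpha'+1}2+\alpha'\Theta+2\binom{\alpha'}2.
\]
This is convex in $\alpha'$, and at $\alpha'=0$ it equals the total for $S_p$. It is smaller at $\alpha'=\alpha$, because $\Theta+\alpha\le(8q+5)\alpha<j\alpha/2$. So it is smaller for every $\alpha'>0$. If $\alpha'=0$, equality for the last member again forces $S=S_p$.
\end{proof}

\begin{lemma}\label{lem:force}
Every optimal ideal $I$ with $m$ points satisfies $|I\triangle B_p|\le\Theta^2N_{p+1}$ for $0\le p<4q$.
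\end{lemma}

\begin{proof}
Consecutive levels differ in dimension by two, so $N_{p+1}\le r^2N_p/u^2$. Each $S_{p'}$ consists of at most $\Theta$ close fibres, and hence $0\le m-|B_p|\le3\Theta N_{p+1}$. Since $B_p$ extends to an ideal with $m$ points, $w(I)\ge w(B_p)$. Thus
\begin{equation}\label{eq:lower}
G_\mu(I)\ge G_\mu(B_p)-3ru\Theta N_{p+1}\ge G_\mu(B_p)-N_p/10\qquad(0\le\mu\le ru).
\end{equation}

We use induction on $p$. The first hypothesis of Lemma~\ref{lem:round} holds by induction, or for $p=0$ because $|I\triangle B_0|\le2|P\setminus B_0|\le\Theta^2N_0$. The second follows from~\eqref{eq:lower}, since $|G_\lambda(S_p)|\le\Theta^7N_p$ for $p\ge1$. The lemma gives an ideal $B'$ whose size is within $N_p/10$ of $|B_p|$. By~\eqref{eq:expand}, the ideals $B'$ and $B_p$ contain the same number of $j$-fibres.

If $p=0$, the fibres form a chain, so $B'=B_0$. If $p\ge1$, take $\sigma$ from Lemma~\ref{lem:unique}. Lemma~\ref{lem:round} and~\eqref{eq:lower} give $G_{\mu(\sigma)}(B')\ge G_{\mu(\sigma)}(B_p)-N_p/10$. By~\eqref{eq:expand} and Lemma~\ref{lem:unique}, this forces $B'=B_p$. In both cases Lemma~\ref{lem:round} and~\eqref{eq:lower} now give $uE/(2r)\le3ru\Theta N_{p+1}$, which completes the induction.
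\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Work at level $p=4q$, with $B=B_{4q-1}$, $\sigma=1$ and $\mu=\mu(1)$. The fibre of $g^i$ has side $u+a_i$. By~\eqref{eq:psi-corner}, its value is $\psi_1=2\xi_i+j_{2i-1}\beta_i=\Theta$. The fibre of any other corner has $\psi_1\le2\xi_{2q}+2+r\le\Theta-\Delta$. Put $n=s+r$ and
\[
T_0=G_\mu(B)+\mu m+N\bigl(q(\lambda-\mu)+q\Theta-r^5\bigr).
\]
We show that $M_r(n,m)\ge T_0$ if and only if~\eqref{eq:system} holds.

Suppose that~\eqref{eq:system} holds. The $(j+1)$-fibre of $g^i$ is minimal outside $B$. For each $i$, add to $B$ the lowest $q_i$ of the $j$-fibres that it contains. This gives an ideal with $q$ new fibres. Each has $\psi_1\ge\Theta$, and the sum of the numbers $L(f)-u$ is within $q^2$ of $t$. By~\eqref{eq:expand}, we can reach size $m$ by adding or deleting at most $(q^2+1)jN/u$ points, keeping an ideal throughout. Each such point changes $G_\mu$ by at most $2ru$. The total loss is at most $2r^2(q^2+1)N$, which is less than $(r^5-1)N$. So the resulting ideal has weight at least $T_0$.

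Conversely, let $I$ be optimal, with $|I|=m$ and $w(I)\ge T_0$. Since $\mu>\lambda$ and $m-|B|\ge qN$, we have $G_\lambda(I)\ge G_\lambda(B)$. By Lemma~\ref{lem:force}, we may therefore apply Lemma~\ref{lem:round}. Comparing sizes by~\eqref{eq:expand} shows that $B'\setminus B$ consists of exactly $q$ fibres. Assign to each of them a corner of $B$ below it. The fibre is fewer than $q$ steps above the fibre of this corner, and each step raises $\psi_1$ by at most $r$. Lemma~\ref{lem:round}, the expansion~\eqref{eq:expand} and the inequality $w(I)\ge T_0$ now give
\[
\sum_{\text{assigned corners}}(\Theta-\psi_1)+\frac{uE}{2rN}\le r^5+rq^2+1\le2r^5,
\]
where corners are counted with multiplicity. Since $\Delta>2r^5$, every assigned corner is one of the $g^i$. Moreover, $E\le4r^6N/u$.

Let $q_i$ be the number of fibres assigned to $g^i$, so that $\sum q_i=q$. A step changes the side by at most one, so~\eqref{eq:expand} yields
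\[
E\ge\bigl||B'|-m\bigr|\ge\frac{jN}u\Bigl(\Bigl|\sum_iq_ia_i-t\Bigr|-q^2-1\Bigr).
\]
Hence $|\sum q_ia_i-t|\le5r^6<r!$. The left side is a multiple of $r!$, so it is zero, and~\eqref{eq:system} holds.

Finally, $r=80q$, and the numbers $n$, $m$ and $T=\lceil T_0\rceil$ have $O(r^2\log\Theta)$ bits. The size and weight of $B_0$ and of each $S_p$ are sums, over an interval, of polynomials of degree at most $r$. They can be evaluated by interpolation. The reduction therefore takes polynomial time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFNW} B.~M. \'Abrego, S.~Fern\'andez-Merchant, M.~G. Neubauer and W.~Watkins, Sum of squares of degrees in a graph, \emph{J. Inequal. Pure Appl. Math.} 10 (2009), Article 64.

\bibitem{AC} R.~Ahlswede and N.~Cai, A counterexample to Kleitman's conjecture concerning an edge-isoperimetric problem, \emph{Combin. Probab. Comput.} 8 (1999), 301--305.

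\bibitem{AK} R.~Ahlswede and G.~O.~H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

\bibitem{Bey} C.~Bey, An upper bound on the sum of squares of degrees in a hypergraph, \emph{Discrete Math.} 269 (2003), 259--263.

\bibitem{DGS} S.~Das, W.~Gan and B.~Sudakov, The minimum number of disjoint pairs in set systems and related problems, \emph{Combinatorica} 36 (2016), 623--660.

\bibitem{DSV} V.~Diego, O.~Serra and L.~Vena, On a problem by Shapozenko on Johnson graphs, arXiv:1604.05084.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{Harper91} L.~H. Harper, On a problem of Kleitman and West, \emph{Discrete Math.} 93 (1991), 169--182.

\bibitem{Harper04} L.~H. Harper, \emph{Global Methods for Combinatorial Isoperimetric Problems}, Cambridge University Press, 2004.

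\bibitem{HL} A.~C. Hayes and D.~G. Larman, The vertices of the knapsack polytope, \emph{Discrete Appl. Math.} 6 (1983), 135--138.

\bibitem{JLL} K.~Jansen, F.~Land and K.~Land, Bounding the running time of algorithms for scheduling and packing problems, \emph{SIAM J. Discrete Math.} 30 (2016), 343--366.

\bibitem{KR} N.~Kuzmanovski and J.~Radcliffe, Reflect-push methods part I: two dimensional techniques, arXiv:2307.05315.

\bibitem{Lenstra} H.~W. Lenstra, Jr., Integer programming with a fixed number of variables, \emph{Math. Oper. Res.} 8 (1983), 538--548.

\bibitem{MA} K.~L. Manders and L.~Adleman, NP-complete decision problems for binary quadratics, \emph{J. Comput. System Sci.} 16 (1978), 168--184.

\bibitem{RR} C.~Rashtchian and W.~Raynaud, Edge isoperimetric inequalities for powers of the hypercube, arXiv:1909.10435.

\bibitem{SV} O.~Serra and L.~Vena, Extremal families for the Kruskal--Katona theorem, arXiv:2304.05145.

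\bibitem{Zeng} J.~Zeng, Uniform asymptotics for the Kleitman--West problem, arXiv:2611.05162.

\end{thebibliography}

\end{document}
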